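\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\allowdisplaybreaks

\title{\boldmath The exact range of the coupling parameter $\xi$ \\ for hot scalar radiation around a cosmic string}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Stable thermodynamic equilibrium is known to restrict the curvature coupling parameter $\xi$ of a scalar field around a cosmic string with cone angle $2\pi/\nu$. The known restrictions are necessary conditions, obtained for a massless field at low temperature and for $0<\nu<2$. Here necessary and sufficient conditions are derived for every $\nu$ and every field mass. The radiation is locally stable at all points and temperatures exactly when $-1/2\leq\xi\leq1/2$ if $\nu>1$, and exactly when $1/8\leq\xi\leq1/4$ if $\nu<1$. This proves a conjecture of Moreira for $\nu>2$ and replaces bounds that diverged as $\nu\to1$. For a massless field around a string with a smooth core of nonnegative curvature and deficit angle at most $\pi$, the permissible values are shown to be exactly $\xi=0$ and $1/8\leq\xi\leq1/4$, whatever the shape of the core.
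}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{int}

De Lorenci, Gomes and Moreira found that hot scalar radiation near a Dirichlet wall relaxes back to equilibrium only if its curvature coupling parameter $\xi$ lies between $1/8$ and $1/4$ \cite{del15}. Moreira then applied the same criterion to a massless field around a cosmic string with cone angle $2\pi/\nu$ \cite{mor16}. Working at low temperature and with $0<\nu<2$, he obtained bounds that depend on $\nu$. They tend to $\pm1/2$ as $\nu\to2$, tend to $1/8$ and $1/4$ as $\nu\to0$, and grow as $1/|\nu-1|$ near $\nu=1$. For strings of astrophysical interest they allow $|\xi|$ of order $10^4$. He conjectured that the bounds $\pm1/2$ persist for $\nu>2$, and suggested that the results might hold for any mass.

A low temperature expansion can exclude a value of $\xi$, but it cannot show that the radiation is stable. The present work treats both questions. The criterion of refs.~\cite{del15,mor16}, recalled in section~\ref{bounds}, amounts to
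\begin{equation}
c_V:=\partial_T\left<{\cal T}^t{}_t\right>>0,
\qquad
\Pi:=-\partial_T\left<{\cal T}^i{}_i\right>>0 .
\label{criterion}
\end{equation}
That is, the energy density and the sum of the three pressures must increase with the temperature $T$. A value of $\xi$ will be called \emph{permissible} if thermal states exist and eq.~(\ref{criterion}) holds at every regular point of space and every $T>0$.

For an infinitely thin string and a field of any mass $M\geq0$, the permissible values will be shown to be exactly
\begin{equation}
-\frac12\leq\xi\leq\frac12\quad(\nu>1),
\qquad\qquad
\frac18\leq\xi\leq\frac14\quad(0<\nu<1).
\label{main1}
\end{equation}
A real string has a core, and a nonminimally coupled field is sensitive to it even at large distances \cite{all90,kay91,all96}. For a massless field and any smooth core of nonnegative curvature with $1<\nu\leq2$, the permissible values will be shown to be exactly
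\begin{equation}
\xi=0\qquad\mbox{and}\qquad\frac18\leq\xi\leq\frac14 .
\label{main2}
\end{equation}
For smooth cores with $\nu>2$ the same is proved, except that the single value $\xi=0$ is left undecided.

Thermal stress tensors on cones were calculated in refs.~\cite{fro95,gui95}, and more recently for compactified strings \cite{com22} and for a minimally coupled field inside a cylindrical shell \cite{bar26}. Thermodynamic restrictions on $\xi$ have also been obtained in one-dimensional boxes \cite{mor20} and in the Einstein universe \cite{ein25}. Monotonicity in $T$ of the simpler quantity $\left<\phi^2\right>$ was established in ref.~\cite{san16}. For the cosmic string, the bounds of ref.~\cite{mor16} appear to be the best available.

Section~\ref{background} describes the geometries. Section~\ref{semt} expresses $c_V$ and $\Pi$ as averages of heat kernel quantities with a positive weight, which carries all the dependence on $T$ and $M$. The thin string problem then reduces to an inequality for a Bessel series, proved in section~\ref{inequality}. Equations~(\ref{main1}) and (\ref{main2}) are derived in section~\ref{bounds} and discussed in section~\ref{comments}. (Units are such that $k_B=\hbar=c=1$.)

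\section{The background}
\label{background}

The spacetimes considered have line element
\begin{equation}
ds^2=dt^2-d\ell_S^2-dz^2,
\end{equation}
where $S$ is a surface. For the \emph{thin string}, $S$ is the cone \cite{vil94}
\begin{equation}
d\ell_S^2=d\rho^2+\rho^2d\varphi^2,
\qquad\varphi\sim\varphi+2\pi/\nu,
\label{cone}
\end{equation}
with deficit angle ${\cal D}=2\pi(1-1/\nu)$. A string of positive mass has $\nu>1$, and the astrophysical estimate is $\nu-1\sim10^{-6}$. As in refs.~\cite{mor16,fro95}, the modes are required to be bounded at $\rho=0$.

For a \emph{string with a smooth core}, $S$ is a smooth complete surface, diffeomorphic to the plane, which coincides outside a compact set with the region $\rho>\rho_0$ of a cone with $\nu>1$. Its scalar curvature $R$ is assumed nonnegative, and the support of $R$ is called the core. No rotational symmetry is assumed, and the core may have several components. The Gauss--Bonnet theorem gives $\int_SR=2{\cal D}$.

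In both cases the field equation is
\begin{equation}
(\partial_t^2+H+M^2)\phi=0,\qquad H:=-\Delta+\xi R,
\label{field}
\end{equation}
where $\Delta$ is the Laplacian of $S\times\mathbb{R}$. On the thin string background, $R=0$ at all regular points.

\section{\boldmath $\left<{\cal T}^\alpha{}_\beta\right>$ at arbitrary temperature}
\label{semt}

Assume in this section that $\xi R\geq0$. The energy density and the sum of the pressures of the field are
\begin{align}
{\cal T}^t{}_t&=\tfrac12\left[\dot\phi^2+M^2\phi^2+|\nabla\phi|^2+\xi R\phi^2\right]-\xi\Delta\phi^2,
\nonumber\\
-{\cal T}^i{}_i&=\tfrac32\left[\dot\phi^2-M^2\phi^2\right]-\tfrac12\left[|\nabla\phi|^2+\xi R\phi^2\right]+\xi(2\Delta-3\partial_t^2)\phi^2 .
\label{classical}
\end{align}
Renormalization affects only the vacuum part of their averages, which does not contribute to eq.~(\ref{criterion}).

The thermal part of the two-point function is the kernel of $\cos[\omega(t-t')]/[\omega(e^{\omega/T}-1)]$, where $\omega=\sqrt{H+M^2}$. Its derivative with respect to $T$ is the kernel of $W(H)\cos[\omega(t-t')]$, with
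\begin{equation}
W(H)=\frac{1}{4T^2\sinh^2(\omega/2T)}=\frac1{T^2}\sum_{j\geq1}j\,e^{-j\omega/T}.
\label{W}
\end{equation}
Using $e^{-\beta\omega}=\int_0^\infty ds\,\beta(4\pi s^3)^{-1/2}e^{-\beta^2/4s-s\omega^2}$ in each term, one finds
\begin{equation}
W(H)=\int_0^\infty ds\,w(s)\,e^{-sH},
\qquad
w(s)=\frac{e^{-M^2s}}{T^3\sqrt{4\pi s^3}}\sum_{j\geq1}j^2e^{-j^2/4T^2s}.
\label{weight}
\end{equation}
The weight $w$ is positive and bounded, and it vanishes faster than any power as $s\to0$.

Let $K(s;{\bf x},{\bf x}')$ be the kernel of $e^{-sH}$. Setting ${\bf x}'={\bf x}$ after differentiation, define
\begin{equation}
A:=-\int_0^\infty\! ds\,w\,\partial_sK,\qquad
B:=\int_0^\infty\! ds\,w\,(\nabla\cdot\nabla'+\xi R)K,\qquad
C:=\int_0^\infty\! ds\,w\,K .
\label{ABC}
\end{equation}
These are the $T$ derivatives of the averages of $\dot\phi^2-M^2\phi^2$, of $|\nabla\phi|^2+\xi R\phi^2$ and of $\phi^2$, respectively. The integrals converge because $K=O(s^{-3/2})$ at large $s$, a bound which passes to the derivatives by interior parabolic estimates. [The bound follows from eq.~(\ref{images}) for the cone. For a smooth core it follows from eq.~(\ref{li}), since $\xi R\geq0$ can only decrease $K$.]

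The spectral theorem gives $A>0$ and $C>0$. Writing $p({\bf x})=K(s/2;{\bf x},{\bf x}'')$, the semigroup property gives
\begin{equation}
C=\int_0^\infty\! ds\,w\int d^3x''\,p^2,\qquad
B=\int_0^\infty\! ds\,w\int d^3x''\left(|\nabla p|^2+\xi Rp^2\right)\geq0 .
\label{squares}
\end{equation}
The heat equation gives
\begin{equation}
\Delta C=2(B-A).
\label{laplace}
\end{equation}
It now follows from eq.~(\ref{classical}) that
\begin{align}
c_V&=M^2C+\left(\tfrac12+2\xi\right)A+\left(\tfrac12-2\xi\right)B,
\nonumber\\
\Pi&=\left(\tfrac32-4\xi\right)A+\left(4\xi-\tfrac12\right)B .
\label{response}
\end{align}

Consider now the thin string, for which $A$, $B$ and $C$ do not depend on $\xi$. Separation of variables yields the standard expression
\begin{equation}
K(s;{\bf x},{\bf x})=\frac{h(y)}{(4\pi s)^{3/2}},\qquad
h(y):=\nu e^{-y}\sum_{m\in\mathbb{Z}}I_{\nu|m|}(y),\qquad y:=\frac{\rho^2}{2s},
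\label{h}
\end{equation}
where $I_\kappa$ is the modified Bessel function. By eqs.~(\ref{ABC}) and (\ref{laplace}),
\begin{equation}
\begin{pmatrix}A\\B\end{pmatrix}=\int_0^\infty\frac{ds\,w(s)}{s(4\pi s)^{3/2}}\begin{pmatrix}a(y)\\b(y)\end{pmatrix},
\qquad a:=\tfrac32h+yh',\qquad b:=a+(yh')' ,
\label{ab}
\end{equation}
with $a>0$ and $b\geq0$.

A second known form of $h$ (see, e.g., ref.~\cite{bez11}) is obtained by inserting Schl\"afli's integral for $I_\kappa$ in eq.~(\ref{h}) and summing over $m$:
\begin{equation}
h(y)=\sum_{|j|\leq\nu/2}e^{-y[1-\cos(2\pi j/\nu)]}
-\frac{\nu\sin\nu\pi}{\pi}\int_0^\infty du\,\frac{e^{-y(1+\cosh u)}}{\cosh\nu u-\cos\nu\pi}.
\label{images}
\end{equation}
(If $\nu$ is an even integer, the integral is absent and the terms $j=\pm\nu/2$ are halved.) In particular, $h$ and $a$ are bounded for every $\nu$.

Finally, the power series of $I_\kappa$ gives
\begin{equation}
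h(0)=\nu,\qquad a(0)=\frac{3\nu}2,\qquad
b(0^+)=\begin{cases}\nu/2,&\nu>1,\\ +\infty,&\nu<1,\end{cases}
\label{limits}
\end{equation}
and $h'(0)=-\nu$ when $\nu>1$. The two cases differ because the modes $m=\pm1$ contribute $\nu^3(y/2)^{\nu-1}/\Gamma(\nu+1)$ to $b$ at small $y$.

\section{An inequality on the cone}
\label{inequality}

This section proves that
\begin{equation}
\frac13\,a(y)<b(y)<\frac75\,a(y)\qquad\mbox{for all }\nu>1\mbox{ and }y>0 .
\label{key}
\end{equation}
Put $g_\kappa:=yI_\kappa'/I_\kappa$. Bessel's equation applied to each term of eq.~(\ref{h}) gives, with $\kappa=\nu|m|$,
\begin{align}
3b-a&=\nu e^{-y}\sum_m\left[4(y-g_\kappa)+\frac{3\kappa^2}{y}\right]I_\kappa,
\label{lower}\\
Q:=7a-5b&=\nu e^{-y}\sum_mq_\kappa I_\kappa,
\qquad q_\kappa:=8-12(y-g_\kappa)-\frac{5\kappa^2}{y}.
\label{upper}
\end{align}
The first series will turn out to be positive term by term. The second always has negative terms, and most of the work goes into showing that $Q>0$.

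\subsection{Estimates for Bessel functions}
\label{bessel}

Let $r=r_\kappa:=\sqrt{y^2+\kappa^2}$. The function $g_\kappa$ solves the Riccati equation $yg_\kappa'+g_\kappa^2=r^2$ with $g_\kappa(0)=\kappa$. It can be bounded by a comparison argument, a standard method for such ratios (see, e.g., ref.~\cite{rui16}). Let $f(0)=\kappa$ and $f>0$ for $y>0$. Then
\[
y(g_\kappa-f)'+(g_\kappa+f)(g_\kappa-f)=\delta:=r^2-yf'-f^2 .
\]
If $\delta>0$ for all $y>0$, then $g_\kappa>f$. Indeed, $g_\kappa-f$ has positive derivative wherever it is nonpositive, so a nonpositive value at some $y>0$ would force a negative value at $y=0$. In the same way $\delta<0$ implies $g_\kappa<f$.

The choice $f=r$ has $\delta=-y^2/r$ and gives the classical bound
\begin{equation}
g_\kappa<r\leq y+\frac{\kappa^2}{2y}.
\label{gupper}
\end{equation}
Every term in eq.~(\ref{lower}) is therefore positive, which proves the first inequality in eq.~(\ref{key}).

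For $\kappa\geq2$, the choice $f=r-2y^2/3r^2$ has
\[
\delta=\frac{y^2}{3r}+\frac{4y^2\kappa^2}{3r^4}-\frac{4y^4}{9r^4}>0,
\]
since the first term exceeds the last when $r>4/3$. Using $g_\kappa>f$ in eq.~(\ref{upper}),
\begin{equation}
-q_\kappa<\frac{(r-y)(5r-7y)}{y}-\frac{8\kappa^2}{r^2},\qquad\kappa\geq2 .
\label{qbound}
\end{equation}

Next consider the dependence on the order. For $\kappa>\kappa'\geq0$, let $d=g_\kappa-g_{\kappa'}$ and $d_0=r_\kappa-r_{\kappa'}$. The Riccati equation gives $y\partial_yd+(g_\kappa+g_{\kappa'})d=\kappa^2-\kappa'^2$. Since $d_0$ decreases with $y$, eq.~(\ref{gupper}) gives $y\partial_yd_0+(g_\kappa+g_{\kappa'})d_0\leq\kappa^2-\kappa'^2$. Hence $I_\kappa I_{\kappa'}(d-d_0)$ is nondecreasing in $y$. It vanishes at $y=0$, so $d\geq d_0$. As $I_{\kappa'}/I_\kappa\to1$ when $y\to\infty$,
\[
\ln\frac{I_{\kappa'}(y)}{I_\kappa(y)}=\int_y^\infty\frac{d\bar y}{\bar y}\,d(\bar y)
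\geq\int_y^\infty\frac{d\bar y}{\bar y}\,d_0(\bar y)=\int_{\kappa'}^{\kappa}du\ {\rm arsinh}\frac uy .
\]
Now ${\rm arsinh}\,x=2\,{\rm artanh}[x/(1+\sqrt{1+x^2})]\geq x/(1+x^2/4)$ for $x\geq0$. Therefore
\[
-\partial_\kappa\ln I_\kappa\geq\frac{\kappa}{y+\kappa^2/4y}.
\]
Thus $I_\kappa$ decreases with $\kappa\geq0$. Moreover, because $\partial_\kappa\ln(1+\kappa^2/2y)=\kappa/(y+\kappa^2/2)$,
\begin{equation}
\Psi(\kappa):=\left(1+\frac{\kappa^2}{2y}\right)I_\kappa(y)
\quad\mbox{is nonincreasing in }\kappa\geq0\mbox{ when }y\geq\frac12 .
\label{psi}
\end{equation}

Lastly, the term $m=0$ of eq.~(\ref{upper}) satisfies
\begin{equation}
q_0>\frac23\qquad\mbox{for all }y>0 .
\label{q0}
\end{equation}
This is the statement that $\zeta:=y-g_0$ stays below $11/18$. One has $\zeta'=1-2\zeta+\zeta^2/y$, so wherever $\zeta=11/18$,
\[
\zeta'=\frac29\left(\frac{y_*}{y}-1\right),\qquad y_*:=\frac{121}{72}.
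\]
The level $11/18$ can thus be met only going upwards for $y<y_*$, and only going downwards for $y>y_*$. It is then enough to check that $\zeta(y_*)<11/18$.

The positive quantities $\gamma_j:=yI_{j+1}/I_j$ obey $\gamma_j=y^2/(2j+2+\gamma_{j+1})$, and $g_0=\gamma_0$. At $y=y_*$ this gives successively $\gamma_3<0.354$, $\gamma_2>0.444$, $\gamma_1<0.636$ and $\gamma_0>1.071$. Hence $\zeta(y_*)<0.610<11/18$, as required.

\subsection{\boldmath Positivity of $Q$ from the mode sum}
\label{modes}

When $\nu\geq2$ one has $\nu m-2\geq\nu(m-1)$. So any nonnegative nonincreasing function $F$ on $[0,\infty)$ satisfies
\begin{equation}
\sum_{m\geq1}\left[F(\nu m-2)-F(\nu m)\right]\leq F(0).
\label{telescope}
\end{equation}
The negative terms of $Q$ will be bounded by differences of this form, with the help of
\begin{equation}
I_{\kappa-2}-I_\kappa=\frac{2(\kappa-1)}{y}I_{\kappa-1},\qquad I_{\kappa-1}>\frac{2\kappa}{y}I_\kappa .
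\label{recurrence}
\end{equation}

\paragraph{Case 1: $\nu\geq2$ and $y\leq13/24$.}
For $\kappa\geq2$ one has $g_\kappa>\kappa>y$, so $q_\kappa>-5\kappa^2/y$. By eq.~(\ref{recurrence}),
\[
\kappa^2I_\kappa\leq2\kappa(\kappa-1)I_\kappa\leq\frac{y^2}{2}(I_{\kappa-2}-I_\kappa).
\]
Equation~(\ref{telescope}) with $F(\kappa)=I_\kappa$ then gives $Q\geq\nu e^{-y}(q_0-5y)I_0$. In this range $g_0>y^2/(2+y^2/4)>5y^2/12$, and so
\[
q_0-5y>8-17y+5y^2\geq\frac{149}{576}>0 .
\]

\paragraph{Case 2: $\nu\geq15/4$ and $y\geq13/24$.}
It will be shown that
\begin{equation}
-q_\kappa I_\kappa\leq\frac13\left[\Psi(\kappa-2)-\Psi(\kappa)\right],\qquad\kappa\geq\frac{15}4 .
\label{step}
\end{equation}
Equations~(\ref{psi}), (\ref{telescope}) and (\ref{q0}) then give $Q\geq\nu e^{-y}(q_0-2/3)I_0>0$.

Let $\tau:=r/y$. If $\tau\leq7/5$, the left side of eq.~(\ref{step}) is negative by eq.~(\ref{qbound}), while the right side is nonnegative. Assume then that $\tau>7/5$, and put
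\[
v:=\frac y\kappa=\frac1{\sqrt{\tau^2-1}}<1.03,\qquad
\vartheta:=\frac{5\tau-7}{(\tau-1)(\tau+1)^2}.
\]
The factorizations
\begin{align*}
(\tau-1)(\tau+1)^2-3(5\tau-7)&=(\tau-2)^2(\tau+5),\\
(\tau-1)(\tau+1)^3-2(5\tau-7)^2&=(\tau-3)^2(\tau^2+8\tau-11)
\end{align*}
show that $\vartheta\leq1/3$ and $\vartheta\leq v/\sqrt2$, respectively.

In these variables eq.~(\ref{qbound}) reads $-v^3q_\kappa<\kappa\vartheta-8v^3/(1+v^2)$. By eq.~(\ref{recurrence}),
\begin{align*}
\Psi(\kappa-2)-\Psi(\kappa)&=\frac{2(\kappa-1)}{y}\left[\left(1+\frac{(\kappa-2)^2}{2y}\right)I_{\kappa-1}-I_\kappa\right]\\
&\geq\frac{2}{v^3}\left(1-\frac1\kappa\right)\left[v(2-v)+\frac{(\kappa-2)^2}{\kappa}\right]I_\kappa .
\end{align*}
So eq.~(\ref{step}) holds provided that
\[
E(\kappa,v):=\frac23\left(1-\frac1\kappa\right)\left[v(2-v)+\frac{(\kappa-2)^2}{\kappa}\right]+\frac{8v^3}{1+v^2}-\kappa\vartheta\geq0 .
\]
At fixed $v$ and for $\kappa\geq15/4$,
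\[
\partial_\kappa E\geq\frac23\left[1-\frac{8(\kappa-1)}{\kappa^3}\right]-\frac13>0 .
\]
Only $\kappa=15/4$ therefore needs to be checked. There,
\begin{align*}
E&\geq\frac{539}{1350}+\frac{22}{45}v(2-v)-\frac{15v}{4\sqrt2}+\frac{8v^3}{1+v^2}\\
&\geq0.39-1.68v-0.49v^2+\frac{8v^3}{1+v^2}.
\end{align*}
Using $v<1.03$,
\[
(1+v^2)E\geq0.39-1.68v-0.1v^2+6.32v^3-0.49v^4\geq0.39-1.79v+5.8v^3 .
\]
For $v>0$ the last cubic is smallest at $v_0=\sqrt{1.79/17.4}<0.321$, where it equals $0.39-\frac23(1.79)v_0>0$. This proves eq.~(\ref{step}).

\subsection{\boldmath Positivity of $Q$ from the integral representation}
\label{integral}

Equation~(\ref{images}) has the form $h=1+\int e^{-cy}d\sigma(c)$, where $\sigma$ is a finite signed measure on $c>0$. Since $Q=3h+2yh'-5(yh')'$,
\begin{equation}
Q=3+\int Q_c\,d\sigma(c),\qquad Q_c:=\left[3+5c-(2+5c)cy\right]e^{-cy}.
\label{Qc}
\end{equation}
Minimizing over $y$, one finds
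\begin{equation}
Q_c\geq-N(c),\qquad N(c):=(2+5c)\exp\left(-2-\frac1{2+5c}\right),
\end{equation}
and $N$ is an increasing function.

\paragraph{Case 3: $1<\nu\leq2$ or $3\leq\nu\leq15/4$, and any $y$.}
Here $\sin\nu\pi\leq0$, so $\sigma$ is a positive measure, and it is supported in $c\geq1$. The values of $h(0)$ and $h'(0)$ give $\int d\sigma=\nu-1$ and $\int c\,d\sigma=\nu$. From $e^{-x}\leq1/(1+x)$ one has, for $c\geq1$,
\[
e^2N(c)\leq5c+1+\frac1{3+5c}\leq5c+\frac98 .
\]
Therefore
\[
Q\geq3-e^{-2}\left[5\nu+\frac98(\nu-1)\right]>3-22e^{-2}>0 .
\]

\paragraph{Case 4: $2<\nu<3$ and $y\geq13/24$.}
Now $\sigma$ consists of a mass $2$ at $c=1-\cos(2\pi/\nu)<2$ and a negative measure on $c\geq2$. For $c\geq2$ one has $cy\geq13/12\geq(3+5c)/(2+5c)$, so $Q_c\leq0$. The negative measure thus makes a nonnegative contribution to eq.~(\ref{Qc}), and
\[
Q\geq3-2N(2)=3-24e^{-25/12}>0,
\]
because $25/12>2.08>\ln8$.

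The four cases cover all $\nu>1$ and $y>0$. This completes the proof of eq.~(\ref{key}).

\section{\boldmath Bounds on $\xi$}
\label{bounds}

The test of stability in refs.~\cite{del15,mor16} uses a small cube of radiation whose temperature exceeds that of its surroundings by $\delta T$. The pressure differences across the faces generate an outward energy flux proportional to $\Pi\,\delta T$. This flux reduces $|\delta T|$ when $c_V$ and $\Pi$ have the same sign. By eq.~(\ref{response}),
\[
2c_V+\Pi=2M^2C+\tfrac12(5A+B)>0,
\]
so they cannot both be negative. The test is therefore equivalent to eq.~(\ref{criterion}).

One consequence of eq.~(\ref{response}) is immediate. For $1/8\leq\xi\leq1/4$ both coefficients of $A$ are positive and both coefficients of $B$ are nonnegative. Hence, in all the backgrounds of section~\ref{background} and for every mass,
\begin{equation}
\frac18\leq\xi\leq\frac14\quad\Longrightarrow\quad\xi\mbox{ is permissible.}
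\label{window}
\end{equation}

\subsection{\boldmath Permissible values of $\xi$ when $\nu>1$}
\label{gravity}

Consider the thin string. The weight in eq.~(\ref{ab}) is positive, so eq.~(\ref{key}) implies $A/3<B<7A/5$ for all $\rho$, $T$ and $M$. From eq.~(\ref{response}),
\begin{align*}
\xi=-\tfrac12:&\qquad c_V=M^2C+\tfrac12(3B-A),&\Pi&=\tfrac12(7A-5B),\\
\xi=+\tfrac12:&\qquad c_V=M^2C+\tfrac12(3A-B),&\Pi&=\tfrac12(3B-A).
\end{align*}
All four quantities are strictly positive. As $c_V$ and $\Pi$ are affine in $\xi$, every $\xi$ with $|\xi|\leq1/2$ is permissible.

For the converse, let $\rho\to0$ at fixed $T$. The functions $h$, $a$ and $b$ are bounded, so dominated convergence and eq.~(\ref{limits}) give $A\to\nu A_0$, $B\to\nu A_0/3$ and $C\to\nu C_0$. Here
\[
A_0=\int\frac{d^3k}{(2\pi)^3}\,k^2W(k^2),\qquad C_0=\int\frac{d^3k}{(2\pi)^3}\,W(k^2)
\]
are the values in Minkowski spacetime. Thus
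\begin{equation}
c_V\to\nu\left[M^2C_0+\tfrac23(1+2\xi)A_0\right],\qquad
\Pi\to\tfrac43\nu(1-2\xi)A_0 .
\label{axis}
\end{equation}
If $\xi>1/2$, then $\Pi<0$ near the string at every temperature. If $\xi<-1/2$ and $M=0$, then $c_V<0$ near the string at every temperature. For $M>0$ the latter happens at high enough temperature, since $A_0$ grows as $T^3$ and $C_0$ only as $T$. The permissible values are therefore exactly
\begin{equation}
-\frac12\leq\xi\leq\frac12,\qquad\nu>1 .
\label{result1}
\end{equation}

\subsection{\boldmath Permissible values of $\xi$ when $0<\nu<1$}
\label{antigravity}

Again let $\rho\to0$ at fixed $T$ and $M$. Both $A$ and $C$ stay bounded, whereas $B\to+\infty$ by eq.~(\ref{limits}) and Fatou's lemma. Equation~(\ref{response}) shows that $c_V\to-\infty$ if $\xi>1/4$, and that $\Pi\to-\infty$ if $\xi<1/8$. Together with eq.~(\ref{window}), this shows that the permissible values are exactly
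\begin{equation}
\frac18\leq\xi\leq\frac14,\qquad0<\nu<1 .
\label{result2}
\end{equation}

\subsection{\boldmath Permissible values of $\xi$ when the core is smooth}
\label{core}

Now $\xi$ enters the field equation as well. Take $M=0$. In view of eq.~(\ref{window}), three cases remain.

\paragraph{Negative $\xi$ is excluded.}
This is the familiar binding by a weak attractive potential in two dimensions \cite{sim76}. Let $f$ equal $1$ on the compact part of $S$, equal $1-L^{-1}\ln(\rho/\rho_0)$ for $\rho_0<\rho<\rho_0e^L$, and vanish beyond. Then
\[
\int_S\left(|\nabla f|^2+\xi Rf^2\right)=\frac{2\pi}{\nu L}+2\xi{\cal D},
\]
which is negative for large $L$. So $H$ has negative spectrum, the field has exponentially growing modes, and there is no thermal state.

\paragraph{Positive $\xi$ outside $[1/8,1/4]$ is excluded.}
Let $\Omega\subset S$ be a bounded connected smooth domain containing the core. Suppose that eq.~(\ref{criterion}) holds at all points of $\Omega$ outside the core, along a sequence of temperatures tending to zero. One of the coefficients of $B$ in eq.~(\ref{response}) is negative, so at those points
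\begin{equation}
B\leq kA,
\label{assumed}
\end{equation}
where $k$ depends only on $\xi$.

Since $\xi R$ is nonnegative and not identically zero, the lowest Neumann eigenvalue $\lambda_1$ of $-\Delta_S+\xi R$ on $\Omega$ is positive. Applying this to the functions $p$ in eq.~(\ref{squares}) at fixed $z$,
\begin{equation}
\lambda_1\int_\Omega C\leq\int_\Omega B .
\label{poincare}
\end{equation}
Equation~(\ref{squares}) and the Cauchy--Schwarz inequality also give $|\nabla C|\leq2\sqrt{BC}$.

Choose a smooth $\chi$ with compact support in $\Omega$, such that $0\leq\chi\leq1$ and $\chi=1$ near the core. By eq.~(\ref{laplace}),
\[
\int_\Omega B=\int_\Omega(1-\chi)B+\int_\Omega\chi A-\frac12\int_\Omega\nabla\chi\cdot\nabla C .
\]
The first and last integrands on the right vanish on the core, so eq.~(\ref{assumed}) applies to them. Combining with eq.~(\ref{poincare}),
\begin{equation}
\lambda_1\leq(1+k)\eta+\sup|\nabla\chi|\sqrt{k\eta},\qquad\eta:=\frac{\int_\Omega A}{\int_\Omega C}.
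\label{eta}
\end{equation}
A contradiction follows once it is shown that $\eta\to0$ as $T\to0$.

Let $dn(\lambda)$ be the local density of states of $H$, integrated over $U=\Omega\times[0,1]$. Then $\eta=\int\lambda W\,dn/\int W\,dn$. First, $n([0,\epsilon])>0$ for every $\epsilon>0$, by a standard positivity argument. If not, the indicator function $1_U$ would satisfy $\|e^{-sH}1_U\|=O(e^{-\epsilon s})$. Since $K>0$, any bounded $f$ of compact support is dominated by a multiple of $e^{-H}1_U$, and would obey the same estimate. This would imply $H\geq\epsilon$, which is false because space contains arbitrarily large flat balls.

Next, eq.~(\ref{W}) shows that $e^{\sqrt\lambda/T}W(\lambda)$ decreases with $\lambda$. Hence $W(\lambda)\leq W(\epsilon)e^{-\sqrt\lambda/2T}$ for $\lambda\geq4\epsilon$, and
\[
\eta\leq4\epsilon+\frac{1}{n([0,\epsilon])}\int_{4\epsilon}^\infty\lambda\,e^{-\sqrt\lambda/2T}dn(\lambda).
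\]
The integral is finite, because $A$ is finite at temperature $2T$, and it tends to zero with $T$. As $\epsilon$ is arbitrary, $\eta\to0$. So at every sufficiently low temperature eq.~(\ref{criterion}) fails at some point outside the core.

\paragraph{Minimal coupling is permissible when $\nu\leq2$.}
For $\xi=0$ one has $c_V>0$ and $\Pi=(3A-B)/2$. Let $K_S$ be the heat kernel of $S$. At a given point, let $P(s)$ and $G(s)$ be the coincidence limits of $K_S$ and $\nabla\cdot\nabla'K_S$, and let $\alpha:=-P'$. Including the Gaussian factor for the $z$ direction,
\begin{equation}
3A-B=\int_0^\infty\frac{ds\,w(s)}{\sqrt{4\pi s}}\left[3\alpha-G+\frac Ps\right].
\label{minimal}
\end{equation}

Two published results will be used. The first is the Li--Yau inequality \cite{liy86}: on a complete surface of nonnegative curvature,
\begin{equation}
|\nabla K_S|^2\leq K_S\,\partial_sK_S+K_S^2/s .
\label{liyau}
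\end{equation}
The second is Li's theorem \cite{li86}: if in addition the area of a geodesic disc of large radius $\ell$ is asymptotic to $\pi\ell^2/\nu$, then $4\pi sK_S\to\nu$ as $s\to\infty$.

At coincident points eq.~(\ref{liyau}) gives $s\alpha\leq P$, so $sP$ is nondecreasing. Since $4\pi sP\to1$ as $s\to0$,
\begin{equation}
1\leq4\pi sP(s)\leq\nu .
\label{li}
\end{equation}
Taking eq.~(\ref{liyau}) at time $s/2$ and integrating over the second point gives $G\leq2P/s-\alpha$. The bracket in eq.~(\ref{minimal}) is therefore at least $4\alpha-P/s$.

Suppose that $4s\alpha(s)\leq P(s)$ for some $s$. Since $P$ is the Laplace transform of a positive measure on $[0,\infty)$, both $\ln P$ and $\alpha$ are convex. Convexity of $\ln P$ gives $P(4s)\geq e^{-3/4}P(s)$. By eq.~(\ref{li}) and $\nu\leq2$,
\begin{equation}
4\pi sP(s)\leq\tfrac14\nu e^{3/4}<1.06 .
\label{small}
\end{equation}
Convexity of $\alpha$ gives
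\[
P(2s/3)-P(s)\leq\frac s6\left[\alpha(2s/3)+\alpha(s)\right]\leq\frac14P(2s/3)+\frac1{24}P(s).
\]
Thus $P(s)\geq\frac{18}{25}P(2s/3)$, and eq.~(\ref{li}) yields $4\pi sP(s)\geq1.08$. This contradicts eq.~(\ref{small}). So the bracket in eq.~(\ref{minimal}) is positive for all $s$, and $\Pi>0$ everywhere. Equation~(\ref{main2}) is now established.

\section{Conclusion}
\label{comments}

Within the local criterion of refs.~\cite{del15,mor16}, the range of $\xi$ around a thin cosmic string has been determined completely. It depends only on the sign of the deficit angle, and not on its size or on the mass of the field. Equation~(\ref{result1}) confirms the conjecture of ref.~\cite{mor16} for $\nu>2$. It also shows that the endpoints are allowed and that no further restriction appears at intermediate temperatures.

For $\nu<2$ the ranges found here are narrower than those reported in ref.~\cite{mor16}, and the reason should be explained. That work uses the coefficient
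\[
c_3=\lim_{T\rho\to0}\int_0^\infty du\,\frac{F\big(4\pi T\rho\cosh(u/2)\big)\cosh^2(u/2)}{\cosh\nu u-\cos\nu\pi},
\qquad
F(x)=\frac{x+\sinh x}{x^3(\cosh x-1)}-\frac4{x^4},
\]
which is estimated numerically for $\nu$ near and below $1$. The function $F$ is bounded and tends to $1/180$ as $x\to0$. It is positive, since $x^4(\cosh x-1)F=\sum_{j\geq3}(2j-4)x^{2j}/(2j)!$. Hence the limit is infinite for $\nu\leq1$. For every $1<\nu<2$ it equals the closed form $-\pi/(360\sin\nu\pi)$ given in that reference. With this value the formulas there agree with eq.~(\ref{axis}) and yield the bounds $\pm1/2$.

The limit is approached slowly when $\nu$ is close to $1$, with corrections of order $(T\rho)^{2(\nu-1)}$, so an evaluation at finite $T\rho$ gives weaker bounds. In the same way, minimal coupling is excluded for every $\nu<1$, and not only below the value $\nu\approx0.893$ found in ref.~\cite{mor16}.

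This slow convergence means that, for $\nu-1\sim10^{-6}$, the limit in eq.~(\ref{axis}) sets in only at distances far smaller than any realistic core. The relevant statement for such strings is eq.~(\ref{main2}). It allows the minimal and the conformal couplings, but it excludes the whole interval $0<\xi<1/8$. The exclusion uses the criterion only at points where spacetime is flat.

Equation~(\ref{response}) also explains the coincidence, noticed in ref.~\cite{mor16}, between the Dirichlet wall and the cone with $\nu\to0$. The interval $[1/8,1/4]$ is always permissible, and it is all that survives whenever $B$ dominates $A$ and $M^2C$. This happens at a Dirichlet wall and at the tip of any cone with $\nu<1$. At a Neumann wall one has $B/A=2/3$ instead, and eq.~(\ref{response}) with $M=0$ reproduces the range $-5/4<\xi<7/8$ of ref.~\cite{del15}.

Two questions about smooth cores remain open. One is whether $\xi=0$ is permissible for every core with $\nu>2$. The other is the exact range for a massive field. The proofs above show that the values in eq.~(\ref{main2}) remain permissible for $M>0$, but the exclusion of the other values used $M=0$.

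\begin{thebibliography}{99}

\bibitem{del15} V.~A.~De Lorenci, L.~G.~Gomes and E.~S.~Moreira Jr., \emph{Hot scalar radiation setting bounds on the curvature coupling parameter}, Class. Quant. Grav. {\bf 32} (2015) 085002 [arXiv:1304.6041].

\bibitem{mor16} E.~S.~Moreira Jr., \emph{Hot scalar radiation around a cosmic string setting bounds on the coupling parameter $\xi$}, arXiv:1604.08089.

\bibitem{all90} B.~Allen and A.~C.~Ottewill, \emph{Effects of curvature couplings for quantum fields on cosmic-string space-times}, Phys. Rev. D {\bf 42} (1990) 2669.

\bibitem{kay91} B.~S.~Kay and U.~M.~Studer, \emph{Boundary conditions for quantum mechanics on cones and fields around cosmic strings}, Commun. Math. Phys. {\bf 139} (1991) 103.

\bibitem{all96} B.~Allen, B.~S.~Kay and A.~C.~Ottewill, \emph{Long range effects of cosmic string structure}, Phys. Rev. D {\bf 53} (1996) 6829 [gr-qc/9510058].

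\bibitem{fro95} V.~P.~Frolov, A.~Pinzul and A.~I.~Zelnikov, \emph{Vacuum polarization at finite temperature on a cone}, Phys. Rev. D {\bf 51} (1995) 2770.

\bibitem{gui95} M.~E.~X.~Guimar\~aes, \emph{Vacuum polarization at finite temperature around a magnetic flux cosmic string}, Class. Quant. Grav. {\bf 12} (1995) 1705 [gr-qc/9502003].

\bibitem{com22} \emph{Finite temperature energy-momentum tensor in compactified cosmic string spacetime}, arXiv:2212.10487.

\bibitem{bar26} L.~G.~Barbosa, V.~H.~M.~Ramos, J.~P.~M.~Pitelli and R.~A.~Mosna, \emph{Thermal aspects of quantum fields in a conical cylindrical shell}, arXiv:2612.46418.

\bibitem{mor20} E.~S.~Moreira Jr., \emph{Ambiguities in the local thermal behavior of the scalar radiation in one-dimensional boxes}, arXiv:2005.07286.

\bibitem{ein25} \emph{Thermodynamic stability in an Einstein universe}, arXiv:2512.23838.

\bibitem{san16} K.~Sanders, \emph{Local vs.\ global temperature under a positive curvature condition}, arXiv:1605.00895.

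\bibitem{vil94} A.~Vilenkin and E.~P.~S.~Shellard, \emph{Cosmic Strings and Other Topological Defects}, Cambridge University Press, Cambridge U.K. (1994).

\bibitem{bez11} E.~R.~Bezerra de Mello and A.~A.~Saharian, \emph{Topological Casimir effect in compactified cosmic string spacetime}, arXiv:1107.2557.

\bibitem{rui16} D.~Ruiz-Antol\'{\i}n and J.~Segura, \emph{A new type of sharp bounds for ratios of modified Bessel functions}, arXiv:1606.02008.

\bibitem{sim76} B.~Simon, \emph{The bound state of weakly coupled Schr\"odinger operators in one and two dimensions}, Annals Phys. {\bf 97} (1976) 279.

\bibitem{liy86} P.~Li and S.-T.~Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. {\bf 156} (1986) 153.

\bibitem{li86} P.~Li, \emph{Large time behavior of the heat equation on complete manifolds with non-negative Ricci curvature}, Ann. of Math. {\bf 124} (1986) 1.

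\end{thebibliography}

\end{document}
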